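\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\bb{\mathbf{b}}
\def\cc{\mathbf{c}}
\def\ee{\mathbf{e}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\yy{\mathbf{y}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\newcommand{\edge}[3]{#1\overset{#2}{\text{---}}#3}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\sgn}{sgn}

\title{Self-Duality of $F$-Matrices from the Laurent Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
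\maketitle

\begin{abstract}
We give a short proof of the self-duality of the $F$-matrices, a theorem of Fujiwara and Gyoda, for all skew-symmetrizable exchange matrices. The only nontrivial input is the Laurent phenomenon. In particular, we use neither the sign-coherence of the $C$-matrices nor the duality between the $C$- and $G$-matrices. The sign-coherence is instead a consequence of the proof.
\end{abstract}

\section{Introduction}

A \emph{cluster algebra} \cite{fzi} is built from one seed by a recursive procedure called \emph{mutation}. Its seeds are indexed by the vertices of the $n$-regular tree $\TT_n$, and the seed at $t$ carries an exchange matrix $B_t$. Once an initial vertex $t_0$ with $B_{t_0}=B$ is chosen, that seed is encoded by a \emph{$C$-matrix}, a \emph{$G$-matrix} and $n$ \emph{$F$-polynomials} \cite{fziv}.

Fujiwara and Gyoda \cite{fg} collected the degrees of these $F$-polynomials in each variable into the \emph{$F$-matrix} $F_t^{B;t_0}$. Their main theorem \cite[Theorem~3.10]{fg} is the \emph{self-duality}
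\begin{gather}\label{eq:main}
\big(F_t^{B;t_0}\big)^T=F_{t_0}^{B_t^T;t},
\end{gather}
which interchanges the initial seed and the final seed. It underlies the duality of the compatibility degree of \cite{fug}.

There are two proofs of \eqref{eq:main} in \cite{fg}. The first derives an initial-seed mutation formula for the $F$-matrices. The second compares the $C$- and $G$-matrices of $B$ and $-B$, and then enlarges $B$ to an invertible matrix. Both rest on the duality between the $C$- and $G$-matrices of \cite{nz}, and hence on the \emph{sign-coherence} of the $C$-matrices, proved in \cite{ghkk} with scattering diagrams. A symmetrized form of \eqref{eq:main} also follows from the mutation invariance of Cao's $F$-invariant \cite{cao}, of which a new proof is given in \cite{cfm}. That approach starts from the facts that the $F$-polynomials have constant term $1$ and that the $g$-vectors change tropically with the initial seed, and the first of these facts is equivalent to the sign-coherence.

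In this paper, we deduce \eqref{eq:main} directly from the polynomiality of the $F$-polynomials. We replace the $F$-matrix with the matrix of \emph{leading exponents} of the $F$-polynomials for a generic weight. This matrix mutates linearly, with a sign that is read off from the weight, so the $C$-matrices need not supply a sign. A one-line cancellation then shows that the analogue of \eqref{eq:main} for leading exponents holds up to an additive matrix that is independent of the weight. Minimizing over the weights shows that this matrix is zero, and maximizing gives~\eqref{eq:main}.

The tools are taken from earlier work. We use the factorization of the matrix mutation from \cite{bfz}. Our weights are tropical points in the sense of \cite{fog}, and their signs along a path are those studied in \cite{ik}. The $2n\times 2n$ matrix in our proof is a variant of the principal extension of \cite[Section~4]{fg}. The idea of evaluating a mutation-invariant pairing at a convenient seed appears in \cite{dwz,cao}, and our pairing is modeled on the invariant $2$-form of \cite{gsv,fog}. What we add is to let the weight vary and to compare the ranges of the two sides.

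The paper is arranged in three further sections. In Section~\ref{section2}, we fix the definitions and find the final-seed mutations of the leading exponents. In Section~\ref{section3}, we prove \eqref{eq:main} and give an example. In Section~\ref{section4}, which is not needed for \eqref{eq:main}, we derive the sign-coherence.

\section{Final-seed mutations}\label{section2}

\subsection{Matrix mutations and $F$-polynomials}

Our definitions are those of \cite{fziv,fg}. We put $[a]_+=\max(a,0)$, so that $a=[a]_+-[-a]_+$, and we apply $[\,\cdot\,]_+$ to vectors and matrices entrywise. Vectors are columns, and $\ee_1,\dots,\ee_n$ is the standard basis of $\RR^n$.

Let $A=(a_{ij})$ be an integer matrix, not necessarily square, with $a_{kk}=0$. Its \emph{mutation} $\mu_k(A)=(a'_{ij})$ is given by
\begin{gather*}
a'_{ij}=\begin{cases}
-a_{ij}&\text{if $k\in\{i,j\}$},\\
a_{ij}+[a_{ik}]_+[a_{kj}]_+-[-a_{ik}]_+[-a_{kj}]_+&\text{otherwise}.
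\end{cases}
\end{gather*}
The map $\mu_k$ is an involution. It commutes with transposition, and with the deletion of rows and columns of index larger than $k$.

Suppose that $A$ has $m$ rows, and let $\varepsilon\in\{\pm1\}$. We write $E_{k,\varepsilon}(A)$ for the $m\times m$ matrix which agrees with $I_m$ outside the $k$th column, and whose $(i,k)$ entry is $-1$ for $i=k$ and $[\varepsilon a_{ik}]_+$ for $i\neq k$. It depends on $A$ only through the $k$th column of $A$.

\begin{Lemma}[{\cite[equation~(3.2)]{bfz}}]\label{lem:E}
For either sign $\varepsilon$, we have
\begin{gather}\label{eq:E}
E_{k,\varepsilon}(A)^2=I_m,\qquad \mu_k(A)=E_{k,\varepsilon}(A)\,A\,E_{k,-\varepsilon}\big(A^T\big)^T.
\end{gather}
\end{Lemma}

\begin{proof}
Left multiplication by $E_{k,\varepsilon}(A)$ adds $[\varepsilon a_{ik}]_+$ times row $k$ to each row $i\ne k$ and then negates row $k$. This is an involution. The right factor does the same to the columns, with the coefficients $[-\varepsilon a_{kj}]_+$. Since $a_{kk}=0$, together they negate row $k$ and column $k$ of $A$, and add
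\begin{gather*}
[\varepsilon a_{ik}]_+a_{kj}+a_{ik}[-\varepsilon a_{kj}]_+=[a_{ik}]_+[a_{kj}]_+-[-a_{ik}]_+[-a_{kj}]_+
\end{gather*}
to every other entry $a_{ij}$.
\end{proof}

The $n$ edges at each vertex of $\TT_n$ are labeled $1,\dots,n$, and $\edge{s}{k}{s'}$ denotes an edge with label $k$. Fix $t_0\in\TT_n$ and a \emph{skew-symmetrizable} $n\times n$ integer matrix $B$. Thus $DB$ is skew-symmetric for some $D=\operatorname{diag}(d_1,\dots,d_n)$ with positive integers $d_i$. We define $2n\times n$ matrices by
\begin{gather*}
\tilde B_{t_0}=\begin{bmatrix}B\\ I_n\end{bmatrix},\qquad
\tilde B_{s'}=\mu_k\big(\tilde B_s\big)\quad\text{for }\edge{s}{k}{s'},\qquad\text{and write}\quad
\tilde B_s=\begin{bmatrix}B_s\\ C_s\end{bmatrix}.
\end{gather*}
Here $B_s=(b_{ij;s})$ is the \emph{exchange matrix} and $C_s=(c_{ij;s})$ is the \emph{$C$-matrix} at $s$. The mutation rule shows that every $DB_s$ is skew-symmetric. In particular, $b_{kk;s}=0$.

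\begin{Definition}[{\cite[Proposition~5.1]{fziv}}]
The \emph{$F$-polynomials} $F_{j;s}(\yy)$ in $\yy=(y_1,\dots,y_n)$ are determined by $F_{j;t_0}(\yy)=1$ for $j=1,\dots,n$ and the following rule. For $\edge{s}{k}{s'}$, we have $F_{j;s'}(\yy)=F_{j;s}(\yy)$ if $j\ne k$, and
\begin{gather}\label{eq:F}
F_{k;s}(\yy)F_{k;s'}(\yy)=P_++P_-,\qquad
P_\pm=\prod_{i=1}^n F_{i;s}(\yy)^{[\pm b_{ik;s}]_+}\,y_i^{[\pm c_{ik;s}]_+}.
\end{gather}
\end{Definition}

The first assertion below is the Laurent phenomenon for principal coefficients, with the initial cluster variables set to $1$. It is the only result that we use without proof.

\begin{Proposition}[{\cite[Propositions~3.6 and~5.2]{fziv}}]\label{pr:laurent}
Each $F_{j;s}(\yy)$ belongs to $\ZZ[y_1,\dots,y_n]$. Moreover, it is not divisible by any $y_i$.
\end{Proposition}

To see the second assertion, evaluate at the point where $y_i=0$ and the other variables are $1$. One of the exponents $[\pm c_{ik;s}]_+$ in \eqref{eq:F} is zero. Hence all $F$-polynomials are positive at this point, by induction on the distance from $t_0$.

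\begin{Definition}[{\cite[Definition~2.6]{fg}}]
The \emph{$F$-matrix} $F_s^{B;t_0}$ is the $n\times n$ matrix whose $(i,j)$ entry is the degree of $F_{j;s}(\yy)$ in $y_i$.
\end{Definition}

\subsection{Final-seed mutations of leading exponents}

We call $\ww\in\RR^n$ \emph{generic} if its entries are linearly independent over $\QQ$. The generic vectors are dense in $\RR^n$. For generic $\ww$, distinct monomials $\yy^{\vv}$ have distinct weights $\ww^T\vv$. The \emph{leading exponent} $\deg_\ww P\in\ZZ_{\ge0}^n$ of a nonzero polynomial $P$ is the exponent vector of its monomial of largest weight. It satisfies $\deg_\ww(PQ)=\deg_\ww P+\deg_\ww Q$.

\begin{Definition}
For generic $\ww$, let $V_s(\ww)$ be the $n\times n$ matrix whose $j$th column is $\deg_\ww F_{j;s}(\yy)$.
\end{Definition}

\begin{Lemma}\label{lem:range}
Fix $s\in\TT_n$. If a generic $\ww$ is close enough to $\ee_i$ $($resp.\ $-\ee_i)$, then the $i$th row of $V_s(\ww)$ is the $i$th row of $F_s^{B;t_0}$ $($resp.\ is zero$)$. Moreover, entrywise over all generic $\ww$, we have
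\begin{gather}\label{eq:range}
\min_\ww V_s(\ww)=O,\qquad \max_\ww V_s(\ww)=F_s^{B;t_0}.
\end{gather}
\end{Lemma}

\begin{proof}
Only finitely many exponent vectors occur in the $F$-polynomials at $s$. For $\ww$ near $\ee_i$, any two of them with $u_i>v_i$ satisfy $\ww^T\uu>\ww^T\vv$. So each leading monomial has the largest exponent of $y_i$ in its polynomial. For $\ww$ near $-\ee_i$, it has the smallest one, which is $0$ by Proposition~\ref{pr:laurent}. Since $O\le V_s(\ww)\le F_s^{B;t_0}$ entrywise for every generic $\ww$, we obtain \eqref{eq:range}.
\end{proof}

Next, we let the weights mutate. The rule is the tropical form of the mutation of coefficients.

\begin{Definition}
A \emph{weight pattern} for $\{B_s\}$ is a family of generic vectors $\ww_s=(w_{1;s},\dots,w_{n;s})^T$, $s\in\TT_n$, such that for every edge $\edge{s}{k}{s'}$ we have
\begin{gather}\label{eq:w}
\ww_{s'}=E_{k,-\varepsilon}\big(B_s^T\big)\ww_s,\qquad \varepsilon=\sgn(w_{k;s}).
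\end{gather}
Explicitly, $w_{k;s'}=-w_{k;s}$, and $w_{j;s'}=w_{j;s}+[-\varepsilon b_{kj;s}]_+w_{k;s}$ for $j\neq k$.
\end{Definition}

Note that this definition does not involve an initial vertex.

\begin{Lemma}\label{lem:w}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] A generic vector prescribed at any one vertex extends to a unique weight pattern.
\item[$(2)$] If $\{\ww_s\}$ is a weight pattern for $\{B_s\}$, then $\{-D^{-1}\ww_s\}$ is a weight pattern for $\{B_s^T\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The matrix in \eqref{eq:w} is an integer involution, so it preserves genericity. Reversing the edge negates both $\varepsilon$ and $b_{kj;s}$, so it gives the same matrix. Thus we can propagate the vector along the tree, and \eqref{eq:w} holds in both directions.

(2) The vector $\ww^\vee_s=-D^{-1}\ww_s$ is generic, and its $k$th entry has the sign $-\varepsilon$. Divide the $j$th entry of \eqref{eq:w} by $-d_j$ and use $d_kb_{kj;s}=-d_jb_{jk;s}$. We get $w^\vee_{k;s'}=-w^\vee_{k;s}$, and $w^\vee_{j;s'}=w^\vee_{j;s}+[\varepsilon b_{jk;s}]_+w^\vee_{k;s}$ for $j\ne k$. This is the rule for $\{B_s^T\}$.
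\end{proof}

The signs of a weight pattern tell us which term of \eqref{eq:F} contains the leading monomial.

\begin{Proposition}\label{pr:V}
Let $\{\ww_s\}$ be a weight pattern for $\{B_s\}$. Put $\ww=\ww_{t_0}$ and $\tilde V_s=\begin{bmatrix}V_s(\ww)&I_n\end{bmatrix}$. Then, for every edge $\edge{s}{k}{s'}$, we have
\begin{gather}\label{eq:V}
\tilde V_{s'}=\tilde V_s\,E_{k,\varepsilon}\big(\tilde B_s\big),\qquad \varepsilon=\sgn(w_{k;s}).
\end{gather}
\end{Proposition}

\begin{proof}
Consider the following tropical form of the separation formula \cite[Proposition~3.13]{fziv}:
\begin{gather}\label{eq:sep}
\ww^T\tilde V_s\tilde B_s=\ww_s^T.
\end{gather}
It holds at $t_0$, because $V_{t_0}(\ww)=O$ and $C_{t_0}=I_n$. By induction, it suffices to show that \eqref{eq:sep} at $s$ implies both \eqref{eq:V} and \eqref{eq:sep} at $s'$, for every edge $\edge{s}{k}{s'}$.

Let $\bb$ be the $k$th column of $\tilde B_s$. In \eqref{eq:F}, we have $\deg_\ww P_\pm=\tilde V_s[\pm\bb]_+$, and hence
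\begin{gather*}
\ww^T(\deg_\ww P_+-\deg_\ww P_-)=\ww^T\tilde V_s\bb=w_{k;s}\neq0.
\end{gather*}
So the leading monomial of $P_++P_-$ is that of $P_\varepsilon$, and
\begin{gather*}
\deg_\ww F_{k;s'}(\yy)=-\deg_\ww F_{k;s}(\yy)+\tilde V_s[\varepsilon\bb]_+.
\end{gather*}
The other columns of $\tilde V_s$ do not change, so \eqref{eq:V} holds. Then \eqref{eq:E} and \eqref{eq:w} give
\begin{gather*}
\ww^T\tilde V_{s'}\tilde B_{s'}=\ww^T\tilde V_s\tilde B_s\,E_{k,-\varepsilon}\big(\tilde B_s^T\big)^T=\ww_s^T\,E_{k,-\varepsilon}\big(B_s^T\big)^T=\ww_{s'}^T,
\end{gather*}
which is \eqref{eq:sep} at $s'$.
\end{proof}

\section{Self-duality of $F$-matrices}\label{section3}

\subsection{Self-duality without sign-coherence of $C$-matrices}

Fix a second vertex $t\in\TT_n$. We mark with $\vee$ the objects of Section~\ref{section2} defined from the initial vertex $t$ and the initial matrix $B_t^T$. Since mutation commutes with transposition, $B_s^\vee=B_s^T$ for all $s$. We now prove the main theorem. Part~(2) is \cite[Theorem~3.10]{fg}, and part~(1) refines it.

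\begin{Theorem}\label{thm:main}
Let $B$ be any skew-symmetrizable matrix, and let $t_0,t\in\TT_n$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] For every weight pattern $\{\ww_s\}$ for $\{B_s\}$, we have $V_t(\ww_{t_0})^T=V^\vee_{t_0}\big({-}D^{-1}\ww_t\big)$.
\item[$(2)$] We have $\big(F_t^{B;t_0}\big)^T=F_{t_0}^{B_t^T;t}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Define $2n\times2n$ matrices $M_s$ by
\begin{gather*}
M_{t_0}=\mat{B}{(C^\vee_{t_0})^T}{I_n}{O},\qquad M_{s'}=\mu_k(M_s)\quad\text{for }\edge{s}{k}{s'}.
\end{gather*}
The left half of $M_s$ is $\tilde B_s$ and the left half of $M_s^T$ is $\tilde B_s^\vee$, since this is true at $t_0$ and is preserved by mutation. Thus
\begin{gather*}
M_s=\mat{B_s}{(C_s^\vee)^T}{C_s}{K_s}
\end{gather*}
for some matrix $K_s$. No weight enters the definition of $K_s$.

Now take a weight pattern $\{\ww_s\}$, and abbreviate $V_s=V_s(\ww_{t_0})$ and $V_s^\vee=V_s^\vee(-D^{-1}\ww_t)$. With $\tilde V_s=\begin{bmatrix}V_s&I_n\end{bmatrix}$ and $\tilde V^\vee_s=\begin{bmatrix}V^\vee_s&I_n\end{bmatrix}$, we put
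\begin{gather*}
W_s=\tilde V_sM_s\big(\tilde V_s^\vee\big)^T=V_sB_s(V_s^\vee)^T+V_s(C_s^\vee)^T+C_s(V_s^\vee)^T+K_s.
\end{gather*}
For an edge $\edge{s}{k}{s'}$, let $\varepsilon=\sgn(w_{k;s})$, $E=E_{k,\varepsilon}(M_s)$ and $E^\vee=E_{k,-\varepsilon}\big(M_s^T\big)$. We apply Proposition~\ref{pr:V} to $\{\ww_s\}$ with the initial vertex $t_0$. By Lemma~\ref{lem:w}(2), we can also apply it to $\{-D^{-1}\ww_s\}$ with the initial vertex $t$, and there the sign is $-\varepsilon$. Together with \eqref{eq:E}, this gives
\begin{gather*}
\tilde V_{s'}=\tilde V_sE,\qquad M_{s'}=EM_s(E^\vee)^T,\qquad \tilde V^\vee_{s'}=\tilde V_s^\vee E^\vee.
\end{gather*}
Since $E$ and $E^\vee$ are involutions, $W_{s'}=W_s$. Therefore $W_{t_0}=W_t$.

At $t_0$ we have $V_{t_0}=K_{t_0}=O$ and $C_{t_0}=I_n$. At $t$ we have $V_t^\vee=O$ and $C_t^\vee=I_n$. So $W_{t_0}=W_t$ reads
\begin{gather}\label{eq:key}
V^\vee_{t_0}\big({-}D^{-1}\ww_t\big)^T=V_t(\ww_{t_0})+K_t.
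\end{gather}
As the weight pattern varies, each of $\ww_{t_0}$ and $-D^{-1}\ww_t$ runs over all generic vectors, by Lemma~\ref{lem:w}(1). Hence \eqref{eq:range} applies to both sides of \eqref{eq:key}. Taking the entrywise minimum gives $K_t=O$, which proves~(1). Taking the entrywise maximum then proves~(2).
\end{proof}

\begin{Remark}
For an edge $\edge{t_0}{k}{t_1}$, Theorem~\ref{thm:main}(2) identifies the initial-seed mutation $F_t^{B;t_0}\mapsto F_t^{\mu_k(B);t_1}$ with the transpose of the final-seed mutation $F_{t_0}^{B_t^T;t}\mapsto F_{t_1}^{B_t^T;t}$. This is the duality between the two kinds of mutations in \cite{fg}.
\end{Remark}

\subsection{Example}

We illustrate Theorem~\ref{thm:main} in type $B_2$. Take
\begin{gather*}
B=\mat{0}{1}{-2}{0},\qquad D=\mat{2}{0}{0}{1},\qquad \edge{t_0}{2}{t_1}\overset{1}{\text{---}}t.
\end{gather*}
The $F$-polynomials at the two ends are
\begin{alignat*}{2}
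F_{1;t}(\yy)&=1+y_1(1+y_2)^2,\qquad & F_{2;t}(\yy)&=1+y_2,\\
F^\vee_{1;t_0}(\yy)&=1+y_1, & F^\vee_{2;t_0}(\yy)&=1+y_2(1+y_1)^2.
\end{alignat*}
Let $\ww_{t_0}=(a,b)^T$ and $c=a+2[b]_+$. Then \eqref{eq:w} gives
\begin{gather*}
\ww_{t_1}=(c,\,-b)^T,\qquad \ww_t=(-c,\,[c]_+-b)^T,\qquad -D^{-1}\ww_t=(c/2,\,b-[c]_+)^T.
\end{gather*}
The leading exponents depend only on the signs of $b$ and $c$, and they are listed in Table~\ref{table1}. The two matrices in each column are transposes of each other. The first column consists of the $F$-matrices.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
signs of $(b,c)$&$(+,+)$&$(+,-)$&$(-,+)$&$(-,-)$\\
\hline
&&&&\\[-3mm]
$V_t(\ww_{t_0})$&$\mat{1}{0}{2}{1}$&$\mat{0}{0}{0}{1}$&$\mat{1}{0}{0}{0}$&$\mat{0}{0}{0}{0}$\\[4mm]
\hline
&&&&\\[-3mm]
$V^\vee_{t_0}(-D^{-1}\ww_t)$&$\mat{1}{2}{0}{1}$&$\mat{0}{0}{0}{1}$&$\mat{1}{0}{0}{0}$&$\mat{0}{0}{0}{0}$\\[4mm]
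\hline
\end{tabular}
\caption{Leading exponents in type $B_2$.}\label{table1}
\end{table}

\section{Alternative derivation of sign-coherence of $C$-matrices}\label{section4}

The statements below were conjectured in \cite{fziv}. They were proved in \cite{dwz} for skew-symmetric matrices and in \cite{ghkk} for skew-symmetrizable ones. A proof based on a recursive construction of Newton polytopes is given in \cite{lp}. We obtain them from Theorem~\ref{thm:main}(1), because Lemma~\ref{lem:range} controls a whole row of a matrix of leading exponents, and transposition turns this row into the exponent vector of a single monomial.

\begin{Corollary}
Let $B$ be skew-symmetrizable. Every column of every $C$-matrix is nonzero, and its entries are all nonnegative or all nonpositive. Every $F$-polynomial has constant term $1$.
\end{Corollary}

\begin{proof}
Fix $t$ and $j$. By Lemma~\ref{lem:w}(1), we can choose a weight pattern with $-D^{-1}\ww_t$ as close to $-\ee_j$ as we like. Then the $j$th row of $V^\vee_{t_0}(-D^{-1}\ww_t)$ is zero by Lemma~\ref{lem:range}, so the $j$th column of $V_t(\ww_{t_0})$ is zero by Theorem~\ref{thm:main}(1). This column is the exponent vector of a monomial occurring in $F_{j;t}(\yy)$. Hence every $F$-polynomial has a nonzero constant term.

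The rest follows the pattern of \cite[Proposition~5.6]{fziv}. Let $\edge{s}{k}{s'}$, and let $\cc$ be the $k$th column of $C_s$. Setting $\yy=\mathbf0$ in \eqref{eq:F}, we find a sign $\varepsilon$ with $P_\varepsilon(\mathbf0)\neq0$. Thus $[\varepsilon\cc]_+=\mathbf0$, so $\cc$ has no two entries of opposite signs. For this $\varepsilon$ and $A=\tilde B_s$, the lower half of the second equality in \eqref{eq:E} is
\begin{gather*}
C_{s'}=C_s\,E_{k,-\varepsilon}\big(B_s^T\big)^T.
\end{gather*}
By induction, all $C$-matrices are invertible, and so $\cc\neq\mathbf0$. It follows that $P_{-\varepsilon}(\mathbf0)=0$, and \eqref{eq:F} gives
\begin{gather*}
F_{k;s}(\mathbf0)F_{k;s'}(\mathbf0)=\prod_{i=1}^nF_{i;s}(\mathbf0)^{[\varepsilon b_{ik;s}]_+}.
\end{gather*}
Therefore all constant terms are $1$, by induction on the distance from $t_0$.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{bfz}
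Berenstein A., Fomin S., Zelevinsky A., Cluster algebras.~III. Upper bounds and double Bruhat cells, \emph{Duke Math.~J.} \textbf{126} (2005), 1--52.

\bibitem{cao}
Cao P., $F$-invariant in cluster algebras, arXiv:2306.11438.

\bibitem{cfm}
Cao P., Fujita R., Murakami K., Partial $F$-invariants and cluster categorifications, arXiv:2609.08781.

\bibitem{dwz}
Derksen H., Weyman J., Zelevinsky A., Quivers with potentials and their representations~II: applications to cluster algebras, \emph{J.~Amer. Math. Soc.} \textbf{23} (2010), 749--790.

\bibitem{fog}
Fock V.V., Goncharov A.B., Cluster ensembles, quantization and the dilogarithm, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.~(4)} \textbf{42} (2009), 865--930.

\bibitem{fzi}
Fomin S., Zelevinsky A., Cluster algebras.~I. Foundations, \emph{J.~Amer. Math. Soc.} \textbf{15} (2002), 497--529.

\bibitem{fziv}
Fomin S., Zelevinsky A., Cluster algebras.~IV. Coefficients, \emph{Compos. Math.} \textbf{143} (2007), 112--164.

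\bibitem{fug}
Fu C., Gyoda Y., Compatibility degree of cluster complexes, arXiv:1911.07193.

\bibitem{fg}
Fujiwara S., Gyoda Y., Duality between final-seed and initial-seed mutations in cluster algebras, \emph{SIGMA} \textbf{15} (2019), 040, arXiv:1808.02156.

\bibitem{gsv}
Gekhtman M., Shapiro M., Vainshtein A., Cluster algebras and Weil--Petersson forms, \emph{Duke Math.~J.} \textbf{127} (2005), 291--311.

\bibitem{ghkk}
Gross M., Hacking P., Keel S., Kontsevich M., Canonical bases for cluster algebras, \emph{J.~Amer. Math. Soc.} \textbf{31} (2018), 497--608.

\bibitem{ik}
Ishibashi T., Kano S., Algebraic entropy of sign-stable mutation loops, arXiv:1911.07587.

\bibitem{lp}
Li F., Pan J., Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes, arXiv:2201.01440.

\bibitem{nz}
Nakanishi T., Zelevinsky A., On tropical dualities in cluster algebras, in Algebraic Groups and Quantum Groups, \emph{Contemp. Math.}, Vol.~565, Amer. Math. Soc., Providence, RI, 2012, 217--226.

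\end{thebibliography}

\end{document}
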